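\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Wel}{W^{\rm el}}
\newcommand{\Wc}{W^{\rm cpl}}
\newcommand{\Win}{W^{\rm in}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}
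\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Renormalized solutions in thermo-elastodynamics]{Renormalized solutions and the entropy equality in the thermo-elastodynamics of nonlinearly viscous solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider frame-indifferent Kelvin-Voigt thermoviscoelasticity at large strains for second-grade materials, with inertia and without higher-order viscosity. For a particular energy of the Laplacian with growth $p\in(d,2^*)$, Almi, Badal, Friedrich, and Schwarzacher constructed solutions in which a balance of total energy replaces the heat-transfer equation. We first obtain energy-conserving solutions for every convex $C^1$ strain-gradient energy of growth $p>d$, in every dimension, on Lipschitz domains with mixed boundary conditions, and for data of finite energy. They solve the heat-transfer equation up to a nonnegative measure. Our main result is that, for uniformly convex energies and $p<2^*$, this measure is singular with respect to parabolic capacity. As a consequence, the heat-transfer equation with the physical dissipation rate holds in the renormalized sense, and the local balances of total energy and of entropy are both equalities. For energies of the Laplacian this is true up to the boundary, and for energies of the full Hessian it is true in the interior.
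\end{abstract}
\maketitle

\section{Introduction}

A viscous solid turns mechanical work into heat at a rate which is quadratic in the strain rate. The natural estimates thus control the heat source only in $L^1$, and this has shaped the analysis of thermoviscoelasticity since the one-dimensional results of {\sc Dafermos} \cite{Daf}. At small strains, the theory of parabolic equations with integrable data \cite{BG} led to existence results in higher dimensions \cite{BlG,Rou}; see \cite{Win} for recent progress. At large strains, the viscous stress has to be invariant under time-dependent rotations \cite{Ant}, and most results concern nonsimple materials \cite{Tou}, whose energy depends on second derivatives of the deformation. In this framework, the quasi-static problem with heat conduction was solved by {\sc Mielke and Roub\'\i\v cek} \cite{MR}, see also \cite{BFK}, and the isothermal problem with inertia by {\sc Bene\v sov\'a, Kampschulte, and Schwarzacher} \cite{BKS}.

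When both effects are present, the deformation $y$ and the temperature $\theta$ of a body $\Om\subset\R^d$ satisfy
\begin{align}
\rho\,\pl_{tt}^2y-\diver\big(\pl_FW(\nabla y,\theta)+\pl_{\dot F}R(\nabla y,\pl_t\nabla y,\theta)\big)+L^*DH(Ly)&=f,\label{mech}\\
\pl_tw-\diver\big(\cK(\nabla y,\theta)\nabla\theta\big)-\pl_F\Wc(\nabla y,\theta):\pl_t\nabla y&=\xi(\nabla y,\pl_t\nabla y,\theta).\label{heat}
\end{align}
Here $W=\Wel+\Wc$ is the free energy, $w$ is the thermal part of the internal energy, $R$ is the dissipation potential, $\xi=2R$ is the dissipation rate, and $\cK$ is the conductivity. The strain-gradient energy $H$ is convex with $p$-growth, and $L$ is either the Hessian or the Laplacian.

Because of the inertial term, it is not known whether \eqref{mech} can be tested with $\pl_ty$. Without the resulting mechanical energy balance one loses the strong convergence of strain rates, and with it the identification of $\xi$ in \eqref{heat}. {\sc Almi, Badal, Friedrich, and Schwarzacher} \cite{ABFS} avoid this term by replacing \eqref{heat} with the local balance of total energy. To our knowledge, theirs is the only large-data existence result for \eqref{mech}--\eqref{heat} without higher-order viscosity. It requires $L=\Delta$, one specific function $H$, $d\in\{2,3\}$ with $p<6$ if $d=3$, Dirichlet conditions on the whole of a $C^5$-boundary, and data with more than finite energy. It makes no assertion on \eqref{heat} itself or on the entropy.

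We improve this result in two ways. Theorem \ref{thm:ex} removes all the restrictions just listed. It provides solutions which conserve the total energy and satisfy \eqref{heat} with an additional source $\mu\ge0$, the \emph{defect measure}. This type of formulation goes back to {\sc Feireisl} \cite{Fei}. Theorem \ref{thm:main}, our main result, concerns uniformly convex $H$ and $p<2^*$. It recovers the conclusions of \cite{ABFS} under weaker hypotheses, and it shows that $\mu$ is singular with respect to parabolic capacity. It follows that \eqref{heat} holds in the renormalized sense \emph{with no defect}, and that the entropy production is exactly the one predicted by the model. For heat-conducting fluids, the entropy equality was obtained in \cite{ABK} in a regime where the velocity is an admissible test function. Here no such test is available.

To explain the idea, consider the simplified system
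\[
\pl_tG=\Delta v,\qquad \pl_tv-\Delta v=-\Delta DH(G)
\]
for $v=\pl_ty$ and $G=\Delta y$. As observed in \cite{ABFS}, a test with $-\Delta y$ controls $\nabla G$ in $L^2$. The energy identity would follow if $\nabla DH(G)$ were in $L^2$, so the obstruction comes from large values of $G$. The first equation, however, gives $\pl_tG\in L^2(H^{-1})$. Hence $G$ lies in the space which defines parabolic capacity \cite{Pie,DPP}, and it is large only on sets of small capacity. To make use of this, we study the energy stored below a scale $\delta$, in the spirit of \cite{CET,DR}. We show that it obeys a Gronwall inequality wherever the mollified $G$ and a scale-invariant dissipation of the type used in \cite{CKN} are bounded. No energy is lost on this set as $\delta\to0$, and its complement has small capacity. That a source carried by such sets drops out of the renormalized equation is a known principle for parabolic problems with measure data \cite{Pet,PPP}. We give a short direct proof in our situation.

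We do not prove that $\mu=0$, so the mechanical energy balance remains open. Corollary \ref{cor} shows that, in the setting of \cite{ABFS}, it can fail only through infinite temperatures. The condition $p<2^*$ in Theorem \ref{thm:main} is the range in which our estimates make the energy flux equi-integrable. We do not know whether the local identities hold beyond it.

Section \ref{sec:model} contains the assumptions and the results. In Section \ref{sec:scheme} we set up a time discretization, and in Section \ref{sec:limit} we pass to the limit. Section \ref{sec:cap} is the core of the paper and treats the defect measure. The renormalized equation and the entropy balance are derived in Section \ref{sec:ren}.

\section{The model and main results}\label{sec:model}

\subsection{Notation}
Let $d\ge2$ and $p>d$, and put $2^*=2d/(d-2)$, with $2^*=\infty$ for $d=2$. Let $\Om\subset\R^d$ be a bounded domain, $I=(0,T)$, $Q=I\times\Om$, and $\Sigma=I\times\pl\Om$. We omit Lebesgue and surface measure from integrals, write $\|\cdot\|_r$ and $(\cdot,\cdot)$ for the norm of $L^r(\Om)$ and the scalar product of $L^2(\Om)$, and mark nonnegative functions by an index $+$. Constants $c,C>0$ may depend on the data but not on approximation parameters. Two settings are treated simultaneously:
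\begin{enumerate}[label=(\Alph*)]
\item $L=\nabla^2$, $\Om$ is Lipschitz, and $\Gamma\subset\pl\Om$ is nonempty and relatively open;
\item $L=\Delta$, $\Om$ is of class $C^{1,1}$, and $\Gamma=\pl\Om$.
\end{enumerate}
The values of $L$ lie in a space $\mathbb G$, which consists of the third-order tensors symmetric in the last two indices in case (A), and equals $\R^d$ in case (B). We set
\[
X=\{z\in W^{2,p}(\Om;\R^d): z=0\text{ on }\Gamma\},\qquad \cY=\{y\in\id+X:\det\nabla y>0\text{ in }\bOm\}.
\]
In both cases (see \cite[Lemma 9.17]{GT} for (B)) we have
\begin{equation}\label{coerc}
\|z\|_{W^{2,p}(\Om)}\le C(\|Lz\|_p+\|z\|_2)\qquad\text{for }z\in X.
\end{equation}
The commutator $[L,\vphi]z=L(\vphi z)-\vphi Lz$ is of first order in $z$, with $|[L,\vphi]z|\le C(|\nabla\vphi||\nabla z|+|\nabla^2\vphi||z|)$. We fix $\gamma\in C^\infty(\R;[0,1])$ with $\gamma=1$ on $(-\infty,\frac12]$ and $\gamma=0$ on $[1,\infty)$.

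\subsection{Energies, dissipation, and heat conduction}
Except for $H$, the assumptions are those of \cite{ABFS}. Let $C_0\ge1$, and let $F$ range over $GL^+(d)$, the matrices with positive determinant.
\begin{enumerate}
\item[(W)] $\Wel\ge0$ is $C^2$ and frame indifferent, and $\Wel(F)\ge C_0^{-1}(|F|^2+(\det F)^{-\mathsf a})-C_0$ with $\mathsf a\ge\frac{pd}{p-d}$.
\item[(C)] $\Wc$ is continuous on $GL^+(d)\times[0,\infty)$, frame indifferent, and $\Wc(F,0)=0$. For $\theta>0$ it is $C^2$ with
\[
|\pl_F\Wc|\le C_0(1+|F|),\quad|\pl^2_{FF}\Wc|\le C_0,\quad|\pl^2_{F\theta}\Wc|\le\frac{C_0(1+|F|)}{\max\{\theta,1\}},
\]
and the heat capacity $c_V=-\theta\pl^2_{\theta\theta}\Wc$ lies in $[C_0^{-1},C_0]$.
\item[(D)] $\xi(F,\dot F,\theta)=2R(F,\dot F,\theta)=\dot C:\mathbb D(F^TF,\theta)\dot C$ with $\dot C=\dot F^TF+F^T\dot F$. The tensor $\mathbb D$ is continuous, and it acts on symmetric matrices as a symmetric map with eigenvalues in $[C_0^{-1},C_0]$.
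\item[(K)] $\cK(F,\theta)=\det(F)F^{-1}\mathbb K(\theta)F^{-T}$, with $\mathbb K$ continuous, symmetric, and with eigenvalues in $[C_0^{-1},C_0]$.
\item[(H.1)] $H\colon\mathbb G\to[0,\infty)$ is convex and $C^1$, $H(0)=0$, and $C_0^{-1}|G|^p-C_0\le H(G)\le C_0(1+|G|^p)$.
\end{enumerate}
These hold throughout. For the finer results we add:
\begin{enumerate}
\item[(H.2)] $DH$ is locally Lipschitz, and $C_0^{-1}(1+|G|)^{p-2}\le D^2H(G)\le C_0(1+|G|)^{p-2}$ for a.e.\ $G$.
\end{enumerate}
The energy of \cite{ABFS}, given by $DH(G)=\max\{2,p|G|^{p-2}\}G$, satisfies (H.1) and (H.2).

By (H.1) we have $DH(0)=0$ and $|DH(G)|\le C(1+|G|^{p-1})$. We write
\[
H(G|G')=H(G)-H(G')-DH(G')\cdot(G-G')\ge0,\qquad V(G)=(1+|G|)^{\frac{p-2}2}G.
\]
The map $V$ is a homeomorphism of $\mathbb G$. Under (H.2), integration along segments gives the standard estimates
\begin{equation}\label{V}
\begin{gathered}
(DH(G)-DH(G'))\cdot(G-G')\simeq H(G|G')\simeq|V(G)-V(G')|^2\ge c|G-G'|^2,\\
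|DH(G)-DH(G')|\le C(1+|G|+|G'|)^{\frac{p-2}2}|V(G)-V(G')|,
\end{gathered}
\end{equation}
where $\simeq$ means comparability up to constants.

Let $W=\Wel+\Wc$ and $\Win=\Wc-\theta\pl_\theta\Wc$, so that $\pl_\theta\Win=c_V$. By (C), the functions $\Win$, $\pl_F\Wc$, and $\pl_F\Win$ extend continuously by zero to $\theta=0$. For $F$ in a compact subset of $GL^+(d)$,
\begin{equation}\label{cpl}
C_0^{-1}\theta\le\Win\le C_0\theta,\qquad|\pl_F\Wc|+|\pl_F\Win|\le C(\theta\wedge1),\qquad|\pl_F\Wc:\dot F|\le\tfrac12\xi+C\Win.
\end{equation}
For the last bound, note that $F^{-1}\pl_F\Wc$ is symmetric by frame indifference. Hence $\pl_F\Wc:\dot F=\frac12F^{-1}\pl_F\Wc:\dot C$, and Young's inequality applies. If $F\in W^{1,p}(\Om)$ takes values in such a compact set, $\theta\in W^{1,1}_+(\Om)$, and $w=\Win(F,\theta)$, the chain rule gives
\begin{equation}\label{gradw}
|\nabla w-c_V\nabla\theta|\le C(w\wedge1)|\nabla F|\qquad\text{a.e.\ in }\Om.
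\end{equation}
(On $\{\theta=0\}$ both gradients vanish, and we put $c_V=1$ there.)

\subsection{Existence of weak solutions}
Let $\rho>0$ and $\kappa\ge0$. We impose $y=\id$ on $\Gamma$, the natural mechanical boundary conditions, and $\cK\nabla\theta\cdot\nu=\kappa(\theta_\flat-\theta)$ on $\pl\Om$. The data satisfy
\begin{equation}\label{data}
y_0\in\cY,\quad y_0'\in L^2(\Om;\R^d),\quad\theta_0\in L^1_+(\Om),\quad f\in L^1(I;L^2(\Om;\R^d)),\quad\theta_\flat\in L^1_+(\Sigma).
\end{equation}
Given $(y,\theta)$, we abbreviate
\begin{gather*}
v=\pl_ty,\quad F=\nabla y,\quad G=Ly,\quad\sigma=DH(G),\quad P=\pl_FW(F,\theta)+\pl_{\dot F}R(F,\nabla v,\theta),\\
\xi=\xi(F,\nabla v,\theta),\quad g=\xi+\pl_F\Wc(F,\theta):\nabla v,\quad q=\cK(F,\theta)\nabla\theta,\quad b=\kappa(\theta_\flat-\theta),\\
w=\Win(F,\theta),\quad e=\tfrac\rho2|v|^2+H(G),\quad E=e+\Wel(F)+w,\quad s=-\pl_\theta\Wc(F,\theta).
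\end{gather*}
Thus $E$ is the total energy density and $s$ is the entropy. An index $0$ denotes the value for the initial data. Note that $P:\nabla v=g+\pl_t\Wel(F)$.

\begin{definition}[Weak solutions]\label{def}
A \emph{weak solution} is a triple $(y,\theta,\mu)$ with
\[
y\in L^\infty(I;W^{2,p})\cap H^1(I;H^1)\cap W^{1,\infty}(I;L^2),\qquad\theta\in L^\infty(I;L^1_+)\cap L^1(I;W^{1,1}),
\]
and a finite Radon measure $\mu\ge0$ on $I\times\bOm$, such that $y(t)\in\cY$ for all $t\in[0,T]$, $y(0)=y_0$, and
\begin{align}
\int_Q\big(-\rho v\cdot\pl_tz+P:\nabla z+\sigma\cdot Lz-f\cdot z\big)&=\rho\int_\Om y_0'\cdot z(0),\label{wm}\\
\int_Q\big(-w\pl_t\vphi+q\cdot\nabla\vphi-g\vphi\big)-\int_\Sigma b\vphi-\int_\Om w_0\vphi(0)&=\int\vphi\di\mu,\label{wh}\\
\int_\Om E_0+\int_0^t\!\!\int_\Om f\cdot v+\int_0^t\!\!\int_{\pl\Om}b&=\int_\Om E(t)\label{we}
\end{align}
for all $z\in C_c^\infty([0,T);X)$, all $\vphi\in C_c^\infty([0,T)\times\bOm)$, and a.e.\ $t\in I$.
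\end{definition}

For such $y$, the gradient $F$ is continuous on $\overline Q$ and has compact range in $GL^+(d)$. By \eqref{wh} and \eqref{we},
\begin{equation}\label{mechbal}
\int_\Om\big(e+\Wel(F)\big)(t)+\int_0^t\!\!\int_\Om(g-f\cdot v)+\mu\big((0,t)\times\bOm\big)=\int_\Om\big(e_0+\Wel(F_0)\big)
\end{equation}
for a.e.\ $t$. So $\mu=0$ if and only if the mechanical energy balance holds. In particular, a weak solution with smooth $y$ and $\theta$ solves \eqref{mech}--\eqref{heat}.

\begin{theorem}[Existence]\label{thm:ex}
Let $d\ge2$ and $p>d$. In both settings {\rm(A)} and {\rm(B)}, and for all data \eqref{data}, there is a weak solution with $\theta\in L^r(I;W^{1,r}(\Om))$ for $1\le r<\frac{d+2}{d+1}$. If $\log\theta_0\in L^1(\Om)$, then $\theta>0$ a.e., and for all nonnegative $\vphi\in C_c^\infty([0,T)\times\bOm)$,
\begin{equation}\label{entropy}
\int_Q\Big(-s\,\pl_t\vphi+\frac q\theta\cdot\nabla\vphi\Big)-\int_\Sigma\frac b\theta\vphi-\int_\Om s_0\vphi(0)\ge\int_Q\Big(\frac\xi\theta+\frac{q\cdot\nabla\theta}{\theta^2}\Big)\vphi,
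\end{equation}
where all integrands are integrable.
\end{theorem}

\subsection{The defect measure and the heat-transfer equation}
For Lipschitz functions $\psi$ with compact support in $I\times\bOm$ and for compact sets $N\subset I\times\bOm$, we define
\begin{gather*}
\|\psi\|_*=\|\psi\|_{L^2(I;H^1)}+\sup\Big\{\int_Qu\,\pl_t\psi:\|u\|_{L^\infty(Q)}+\|u\|_{L^2(I;H^1)}\le1\Big\},\\
\capa(N)=\inf\{\|\psi\|_*:\psi\ge\mathbf 1_N\}.
\end{gather*}
This is a version up to the boundary of the parabolic capacity in \cite{DPP}. It is subadditive, and $|N|\le\capa(N)^2$. We call $\mu$ \emph{singular with respect to capacity} on a Borel set $B$ if for each $\eps>0$ there is a compact set $N$ with $\capa(N)+\mu(B\setminus N)<\eps$.

\begin{theorem}[Renormalized solutions and entropy equality]\label{thm:main}
Assume also {\rm(H.2)}. Let $U=\Om$ in setting {\rm(A)} and $U=\bOm$ in setting {\rm(B)}. The solution in Theorem \ref{thm:ex} can be chosen such that:
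\begin{enumerate}[label={\rm(\roman*)}]
\item $V(G)\in L^2(I;H^1_{\rm loc}(\Om))$ in setting {\rm(A)}, and $V(G)\in L^2(I;H^1_0(\Om))$ in setting {\rm(B)}.
\end{enumerate}
If $p<2^*$, the following hold as well, where $\vphi\in C_c^\infty([0,T)\times U)$ is arbitrary.
\begin{enumerate}[label={\rm(\roman*)},start=2]
\item The total energy is balanced locally:
\begin{equation}\label{local}
\int_Q\big(-E\pl_t\vphi+(q+P^Tv)\cdot\nabla\vphi+\sigma\cdot[L,\vphi]v-f\cdot v\,\vphi\big)=\int_\Sigma b\vphi+\int_\Om E_0\vphi(0).
\end{equation}
\item The measure $\mu$ is singular with respect to capacity on $I\times U$.
\item Equation \eqref{heat} holds in the renormalized sense: if $S\in C^1([0,\infty))$ and $S'$ is Lipschitz with bounded support, then $S(w),S'(w)\in L^2(I;H^1(\Om))$ and
\begin{equation}\label{ren}
\int_Q\big(-S(w)\pl_t\vphi+q\cdot\nabla(S'(w)\vphi)-S'(w)g\vphi\big)=\int_\Sigma S'(w)b\vphi+\int_\Om S(w_0)\vphi(0).
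\end{equation}
\item If $\log\theta_0\in L^1(\Om)$, then \eqref{entropy} holds with equality.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) in setting (B) contain the main result of \cite{ABFS} (Theorem 2.5 in the arXiv version). Indeed, one integration by parts turns \eqref{local} into the equation used there in place of \eqref{heat}. Moreover, (i) gives the bound $(1+|\Delta y|)^{\frac{p-2}2}|\nabla\Delta y|\in L^2(Q)$ proved there, and so $y\in L^2(I;H^3)$ on smooth domains.

\begin{corollary}[The defect sits at infinite temperature]\label{cor}
For $p<2^*$, the solution of Theorem \ref{thm:main} satisfies
\[
\int\vphi\di\mu=\lim_{n\to\infty}\frac1n\int_{\{n<w<2n\}}q\cdot\nabla w\,\vphi\qquad\text{for all }\vphi\in C_c^\infty([0,T)\times U).
\]
In particular, $\mu(I\times U)=0$ if $\theta$ is bounded or if $\sqrt{1+\theta}\in L^2(I;H^1(\Om))$.
\end{corollary}

\section{A staggered time-discrete scheme}\label{sec:scheme}

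As in \cite{MR,BFK,ABFS}, we alternate between a mechanical and a thermal step. We use a single time scale, whose stability in isothermal elastodynamics was shown in \cite{CS}, and no regularization. The numerical dissipation of the mechanical step is handed to the thermal step as a heat source.

\subsection{The scheme and its well-definedness}
The first lemma is known, see \cite{HK} and \cite[Section 3]{MR}.

\begin{lemma}[Determinant bound and Korn's inequality]\label{lem:korn}
For $M>0$ there are a compact set $\mathbb F_M\subset GL^+(d)$ and $C_M>0$ with the following property. If $y\in\cY$ and $\int_\Om(\Wel(\nabla y)+H(Ly))\le M$, then $\|y\|_{W^{2,p}}\le C_M$, $\nabla y(\bOm)\subset\mathbb F_M$, and $\|z\|_{H^1}^2\le C_M\int_\Om\xi(\nabla y,\nabla z,\theta)$ for all $z\in X$ and all measurable $\theta\ge0$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{coerc}, (W), and Poincar\'e's inequality. So $J=\det\nabla y$ is bounded in $C^{0,\alpha}(\bOm)$ with $\alpha=1-d/p$. By the cone property, $\int_\Om J^{-\mathsf a}\ge c\int_0^{r_0}(J(x)+C_Mr^\alpha)^{-\mathsf a}r^{d-1}\di r$ for each $x\in\bOm$. Since $\alpha\mathsf a\ge d$, this bounds $J(x)$ from below. Pompe's theorem \cite{Pom} states that $\|z\|_{H^1}\le C(F)\|F^T\nabla z+\nabla z^TF\|_2$ for $F\in C(\bOm;GL^+(d))$ and $z=0$ on $\Gamma$. This inequality is stable under uniformly small changes of $F$, so the constant is uniform by Arzel\`a-Ascoli.
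\end{proof}

Let $\tau=T/n_\tau$ with $n_\tau\in\mathbb N$, and write $\delta_\tau a^k=(a^k-a^{k-1})/\tau$. Let $f^k$ be the mean of $f$ over $((k-1)\tau,k\tau)$, and let $\theta_\flat^k$ be the mean of $\theta_\flat$, truncated at height $1/\tau$. We start from $(y^0,v^0,\theta^0)=(y_0,y_0',\theta_0)$. The quantities $F^k,G^k,\sigma^k,w^k,e^k,E^k$ are computed from $(y^k,v^k,\theta^k)$ as before.

In the \emph{mechanical step} we let $v^k\in X$ minimize
\[
v\mapsto\int_\Om\Big(\frac\rho2|v-v^{k-1}|^2+H(G^{k-1}+\tau Lv)+\tau R(F^{k-1},\nabla v,\theta^{k-1})+\tau\pl_FW(F^{k-1},\theta^{k-1}):\nabla v-\tau f^k\cdot v\Big),
\]
and put $y^k=y^{k-1}+\tau v^k$. If $y^{k-1}\in\cY$, this functional is strictly convex, and it is coercive by \eqref{coerc}. Let $P^k,\xi^k,g^k$ be the values of $P,\xi,g$ at $(F^{k-1},\nabla v^k,\theta^{k-1})$. Then
\begin{equation}\label{dm}
\int_\Om\big(\rho\,\delta_\tau v^k\cdot z+P^k:\nabla z+\sigma^k\cdot Lz-f^k\cdot z\big)=0\qquad\text{for }z\in X.
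\end{equation}
The choice $z=\phi v^k$ with $\phi\in C^\infty(\bOm)$ gives
\begin{equation}\label{dl}
\int_\Om\big((\delta_\tau e^k+m^k)\phi+\sigma^k\cdot[L,\phi]v^k+P^k:\nabla(\phi v^k)-f^k\cdot v^k\phi\big)=0,
\end{equation}
with the numerical dissipation $m^k=\tau^{-1}\big(\frac\rho2|v^k-v^{k-1}|^2+H(G^{k-1}|G^k)\big)\ge0$.

For the \emph{thermal step}, suppose that
\begin{equation}\label{adm}
y^k\in\cY\qquad\text{and}\qquad\tilde w^k=w^{k-1}+\tau(g^k+m^k)\ge0.
\end{equation}
Truncating $\tilde w^k\in L^1_+(\Om)$ at a large height, we find $\ell^k\ge0$ with $\|\ell^k\|_1\le\tau$ and $\tilde w^k-\tau\ell^k\in L^\infty_+(\Om)$. Put $\Win(F,\theta)=\theta$ for $\theta<0$, and let $\theta^k$ minimize the strictly convex and coercive functional
\[
\theta\mapsto\int_\Om\Big(\int_0^\theta\Win(F^k,\vartheta)\di\vartheta-(\tilde w^k-\tau\ell^k)\theta+\frac\tau2\cK(F^{k-1},\theta^{k-1})\nabla\theta\cdot\nabla\theta\Big)+\frac{\tau\kappa}2\int_{\pl\Om}(\theta-\theta_\flat^k)^2
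\]
on $H^1(\Om)$. With $q^k=\cK(F^{k-1},\theta^{k-1})\nabla\theta^k$ and $b^k=\kappa(\theta^k_\flat-\theta^k)$ we obtain
\begin{equation}\label{dh}
\int_\Om\big(\delta_\tau w^k\phi+q^k\cdot\nabla\phi\big)=\int_\Om(g^k+m^k-\ell^k)\phi+\int_{\pl\Om}b^k\phi\qquad\text{for }\phi\in H^1(\Om)\cap L^\infty(\Om).
\end{equation}
Replacing $\theta$ by its positive part does not increase the functional. Hence $\theta^k\ge0$.

\begin{proposition}[Existence of time-discrete solutions]\label{prop:disc}
For small $\tau$, condition \eqref{adm} holds for $k=1,\dots,n_\tau$, and
\begin{equation}\label{bd1}
\max_k\int_\Om E^k+\tau\sum_{k=1}^{n_\tau}\Big(\|v^k\|_{H^1}^2+\|m^k\|_1+\|b^k\|_{L^1(\pl\Om)}\Big)\le C.
\end{equation}
\end{proposition}

\begin{proof}
Let $C_f=\|f\|_{L^1(I;L^2)}$ and $M=2(\int_\Om E_0+\kappa\|\theta_\flat\|_{L^1(\Sigma)}+C_f^2/\rho+1)$. Suppose that steps $1,\dots,k-1$ have been carried out, with $\int_\Om E^j\le M$ for $j<k$. The constants $C_M$ below do not depend on $k$ or $\tau$. We sum \eqref{dl} with $\phi=1$ and use Lemma \ref{lem:korn} for $y^0,\dots,y^{k-1}$. For $i\le k$ this yields
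\[
\int_\Om e^i+\tau\sum_{j=1}^i\Big(\|m^j\|_1+C_M^{-1}\|v^j\|_{H^1}^2\Big)\le\int_\Om e^0+C_M\tau\sum_{j=1}^i\|\nabla v^j\|_2+C_f\max_{j\le k}\|v^j\|_2.
\]
By Young's inequality,
\begin{equation}\label{bd0}
\max_{j\le k}\int_\Om e^j+\tau\sum_{j=1}^k\big(\|m^j\|_1+\|v^j\|^2_{H^1}\big)\le C_M.
\end{equation}
For $j\le k$ it follows that $\|F^j\|_{W^{1,p}}\le C_M$ and $\|F^j-F^{j-1}\|_2\le C_M\sqrt\tau$. By interpolation, $\|F^j-F^{j-1}\|_\infty$ is uniformly small. For $\tau\le\tau_0(M)$, the segments $[F^{j-1},F^j]$ therefore lie in a fixed compact subset of $GL^+(d)$. In particular $y^k\in\cY$, and
\[
|\Wel(F^j)-\Wel(F^{j-1})-\tau\pl_F\Wel(F^{j-1}):\nabla v^j|\le C_M\tau^2|\nabla v^j|^2.
\]
By \eqref{cpl} we have $\tilde w^k\ge(1-C_M\tau)w^{k-1}\ge0$ for small $\tau_0(M)$. So \eqref{adm} holds and $\theta^k$ exists.

Now add \eqref{dl} and \eqref{dh} with $\phi=1$. The terms $g^j+m^j$ cancel, and with \eqref{bd0} we get for $i\le k$
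\[
\int_\Om E^i\le\int_\Om E_0+\kappa\|\theta_\flat\|_{L^1(\Sigma)}+C_f\max_{j\le k}\|v^j\|_2+C_M\tau\le\frac M2+\frac12\max_{j\le k}\int_\Om E^j,
\]
provided $C_M\tau\le1$. Thus $\int_\Om E^k\le M$, which closes the induction. Finally, summing \eqref{dh} with $\phi=1$ bounds $\tau\sum_k\kappa\int_{\pl\Om}\theta^k$, and hence the last term in \eqref{bd1}.
\end{proof}

\subsection{A priori bounds and regularity}
For a sequence $(a^k)$, let $\overline a_\tau=a^k$ and $\underline a_\tau=a^{k-1}$ on $((k-1)\tau,k\tau]$, and let $\hat a_\tau$ be the piecewise affine interpolant. Let $\mathcal S$ be the class of concave nondecreasing $S\in C^2([0,\infty))$ with bounded $S''$.

\begin{lemma}[Temperature bounds]\label{lem:temp}
For $S\in\mathcal S$ and $0\le\phi\in C^\infty(\bOm)$,
\begin{multline}\label{ds}
\int_\Om\Big(\delta_\tau S(w^k)\phi+S'(w^k)\big(q^k\cdot\nabla\phi-(g^k-\ell^k)\phi\big)\Big)-\int_{\pl\Om}S'(w^k)b^k\phi\\
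\ge\int_\Om|S''(w^k)|\big(c|\nabla w^k|^2-C(w^k\wedge1)^2|\nabla F^k|^2\big)\phi.
\end{multline}
Moreover, $(1+\overline w_\tau)^{(1-\eps)/2}$ is bounded in $L^2(I;H^1)$ for $\eps\in(0,1)$, and $\overline w_\tau,\overline\theta_\tau$ are bounded in $L^r(I;W^{1,r})$ for $1\le r<\frac{d+2}{d+1}$.
\end{lemma}

\begin{proof}
Test \eqref{dh} with $S'(w^k)\phi$. Concavity gives $\delta_\tau S(w^k)\ge S'(w^k)\delta_\tau w^k$, and \eqref{gradw} gives $q^k\cdot\nabla w^k\ge c|\nabla w^k|^2-C(w^k\wedge1)^2|\nabla F^k|^2$. Since $m^k\ge0$, this proves \eqref{ds}. Take $\phi=1$ and $S'(w)=(1+w)^{-\eps}$, and sum over $k$. By \eqref{bd1}, the function $u=(1+\overline w_\tau)^{(1-\eps)/2}$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{2+4/d}(Q)$. The last claim follows from $|\nabla\overline w_\tau|\le C(1+\overline w_\tau)^{(1+\eps)/2}|\nabla u|$ with $\eps$ small, H\"older's inequality, and \eqref{gradw}. This is the argument of \cite{BG}.
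\end{proof}

The next proof implements the test with $-\Delta y$ from \cite{ABFS}. It uses only the energy of the initial data.

\begin{lemma}[Higher regularity of the deformation]\label{lem:reg}
Assume {\rm(H.2)}. Then $V(\overline G_\tau)$ is bounded in $L^2(I;H^1(\Om'))$ for each $\Om'\subset\subset\Om$ in setting {\rm(A)}, and in $L^2(I;H^1_0(\Om))$ in setting {\rm(B)}.
\end{lemma}

\begin{proof}
Put $u^k=y^k-\id$ and $V^k=V(G^k)$. Let $Z\colon X\to X$ be linear with $\|Zz\|_2\le C\|z\|_{W^{2,p}}$ and $|(z,Zz')|\le C\|z\|_{H^1}\|z'\|_{H^1}$. We test \eqref{dm} with $Zu^k$. As
\[
\sum_{k=1}^{n_\tau}(v^k-v^{k-1},Zu^k)=(v^{n_\tau},Zu^{n_\tau})-(v^0,Zu^1)-\tau\sum_{k=1}^{n_\tau-1}(v^k,Zv^{k+1})
\]
is bounded by \eqref{bd1}, we find
\begin{equation}\label{Z}
\tau\sum_k(\sigma^k,LZu^k)\le C+\tau\sum_k\|P^k\|_2\|\nabla Zu^k\|_2,\qquad\text{where }\tau\sum_k\|P^k\|_2^2\le C.
\end{equation}

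\emph{Setting} (A). Let $\zeta\in C_c^\infty(\Om;[0,1])$, let $D_h$ be a difference quotient in a coordinate direction, and take $Zz=-D_{-h}(\zeta^4D_hz)$ with $h$ small. We have $|[L,\zeta^4]D_hu^k|\le C\zeta^2(|D_h\nabla u^k|+|D_hu^k|)$. We use \eqref{V}, H\"older's inequality with exponents $2,\frac{2p}{p-2},p$, and the bound on $u^k$ in $W^{2,p}$. This gives
\begin{gather*}
(\sigma^k,LZu^k)=\big(D_h\sigma^k,\zeta^4D_hG^k+[L,\zeta^4]D_hu^k\big)\ge c\|\zeta^2D_hV^k\|_2^2-C\|\zeta^2D_hV^k\|_2,\\
\|\nabla Zu^k\|_2\le\|\nabla^2(\zeta^4D_hu^k)\|_2\le C\|\zeta^2D_hV^k\|_2+C.
\end{gather*}
So \eqref{Z} bounds $\tau\sum_k\|\zeta^2D_hV^k\|_2^2$ uniformly in $h$.

\emph{Setting} (B). Let $e^{h\Delta}$ be the Dirichlet heat semigroup, with kernel $p_h\ge0$, and take $Z=h^{-1}(1-e^{h\Delta})$. This operator commutes with $\Delta$ on $X$, and it preserves $X$ by \cite[Theorem 9.15]{GT}. Since $0\le(1-e^{-h\lambda})/h\le\lambda$ for $\lambda\ge0$, the spectral theorem gives the required bounds on $Z$, as well as $\|\nabla Zu^k\|_2^2\le(G^k,ZG^k)$. Moreover,
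\[
(a,Za')=\frac1{2h}\int_\Om\!\int_\Om p_h(x,x')\big(a(x)-a(x')\big)\cdot\big(a'(x)-a'(x')\big)+\frac1h\int_\Om(1-e^{h\Delta}1)\,a\cdot a',
\]
and both weights are nonnegative. Hence \eqref{V} yields $(\sigma^k,ZG^k)\ge c(V^k,ZV^k)$ and $(V^k,ZV^k)\ge c(G^k,ZG^k)$. Now \eqref{Z} bounds $\tau\sum_k(V^k,ZV^k)$. As $h\downarrow0$, the form $(a,Za)$ increases to $\|\nabla a\|_2^2$ if $a\in H^1_0(\Om)$, and to $\infty$ otherwise.
\end{proof}

\section{Vanishing time step}\label{sec:limit}

\subsection{Compactness and the limit equations}
We use the discrete Aubin-Lions lemma of \cite{DJ}. It states that, for Banach spaces $B_0\subset\subset B\subset B_1$ and $1\le r<\infty$, a family $\overline a_\tau$ is relatively compact in $L^r(I;B)$ if it is bounded in $L^r(I;B_0)$ and $\pl_t\hat a_\tau$ is bounded in $L^1(I;B_1)$. By \eqref{dm} and \eqref{dh}, it applies to $\overline v_\tau$ with $B_1=X^*$ and to $\overline w_\tau$ with $B_1=(W^{2,p})^*$. Arzel\`a-Ascoli applies to $\hat y_\tau$ in $C([0,T];C^1(\bOm))$.

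We thus find $(y,\theta)$ with the regularity of Definition \ref{def} and a subsequence such that, for $1<r<\frac{d+2}{d+1}$,
\begin{equation}\label{conv}
\begin{aligned}
&\overline y_\tau\to y\text{ weakly* in }L^\infty(I;W^{2,p}),\qquad\overline y_\tau\to y\text{ and }\overline F_\tau,\underline F_\tau\to F\text{ uniformly},\\
&\overline v_\tau\to v\text{ in }L^2(Q),\text{ weakly in }L^2(I;H^1),\text{ and weakly* in }L^\infty(I;L^2),\\
&(\overline w_\tau,\overline\theta_\tau)\to(w,\theta)\text{ in }L^r(Q)\text{ and }L^r(\Sigma),\text{ a.e., and weakly in }L^r(I;W^{1,r}).
\end{aligned}
\end{equation}
Here we used that $\theta$ is a Lipschitz function of $(F,w)$, and the compactness of the trace operator. The shifts $\underline\theta_\tau$ converge to $\theta$ in $L^1(Q)$, and without restriction a.e. It follows that $\overline P_\tau\rightharpoonup P$ and $\overline g_\tau-\overline\xi_\tau\rightharpoonup g-\xi$ in $L^2(Q)$, $\overline q_\tau\rightharpoonup q$ in $L^r(Q)$, and $\overline b_\tau\to b$ in $L^1(\Sigma)$.

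By (D), $\overline\xi_\tau$ is the squared norm of a field which converges weakly in $L^2(Q)$ to $\mathbb D^{1/2}\dot C$. By lower semicontinuity, there is a finite measure $\mu\ge0$ on $\overline Q$ such that, along a further subsequence,
\begin{equation}\label{mu}
\overline\xi_\tau+\overline m_\tau\overset{*}{\rightharpoonup}\xi+\mu,\qquad\text{and hence}\qquad\overline P_\tau:\nabla\overline v_\tau+\overline m_\tau\overset{*}{\rightharpoonup}P:\nabla v+\mu.
\end{equation}
We discard the part of $\mu$ on $\{t=T\}$. All discrete time derivatives below are handled by the identity
\[
\int_Q\pl_t\hat a_\tau\,\vphi=-\int_Q\overline a_\tau\,\pl_t\vphi-\int_\Om a^0\vphi(0)+O\big(\tau\max_k\|a^k\|_1\big),\qquad\vphi\in C_c^\infty([0,T);L^\infty(\Om)).
\]

\begin{proposition}[Limit equations]\label{prop:lim}
The triple $(y,\theta,\mu)$ is a weak solution. Under {\rm(H.2)}, we have $V(\overline G_\tau)\to V(G)$ in $L^2(Q)$.
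\end{proposition}

\begin{proof}
\emph{Step 1 (Mechanical equation).} Let $\sigma^*$ be a weak* limit of $\overline\sigma_\tau$ in $L^\infty(I;L^{p'})$. By \eqref{dm}, equation \eqref{wm} holds with $\sigma^*$ in place of $\sigma$. Let $0\le\zeta\in C_c^\infty(I)$ and $u=y-\id$. Mollification in time shows that $z=\zeta u$ is admissible in that equation. We also test \eqref{dm} with $\zeta\overline u_\tau$. By the strong convergence of $\overline v_\tau$,
\[
\int_Q\pl_t\hat v_\tau\cdot\zeta\overline u_\tau=-\int_Q\overline v_\tau(t)\cdot\Big(\zeta(t+\tau)\overline v_\tau(t+\tau)+\frac{\zeta(t+\tau)-\zeta(t)}\tau\overline u_\tau(t)\Big)\to-\int_Qv\cdot\pl_t(\zeta u).
\]
Comparing the two equations gives $\int_Q\zeta\,\overline\sigma_\tau\cdot\overline G_\tau\to\int_Q\zeta\,\sigma^*\cdot G$. By monotonicity, $\int_Q\zeta(\sigma^*-DH(A))\cdot(G-A)\ge0$ for all $A\in L^p(Q;\mathbb G)$, and Minty's argument yields $\sigma^*=\sigma$. This proves \eqref{wm}.

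Since $\sigma\cdot(\overline G_\tau-G)\le H(\overline G_\tau)-H(G)\le\overline\sigma_\tau\cdot(\overline G_\tau-G)$, we also get $\int_\Om\overline e_\tau\to\int_\Om e$ weakly* in $L^\infty(I)$. Moreover, $\int_Q\zeta(\overline\sigma_\tau-\sigma)\cdot(\overline G_\tau-G)\to0$. Under (H.2), this gives $V(\overline G_\tau)\to V(G)$ in $L^2(Q)$, by \eqref{V} and the bound in $L^\infty(I;L^2)$.

\emph{Step 2 (Heat-transfer equation and energy).} Equation \eqref{wh} follows from \eqref{dh} and \eqref{mu}. For $\vphi\in C_c^\infty([0,T))$ independent of $x$, Step 1 and \eqref{mu} allow us to pass to the limit in \eqref{dl}:
\begin{equation}\label{LM}
\int\vphi\di\mu=\int_Q\big(e\,\pl_t\vphi-\sigma\cdot[L,\vphi]v-P:\nabla(\vphi v)+f\cdot v\,\vphi\big)+\int_\Om e_0\vphi(0).
\end{equation}
Subtracting this from \eqref{wh} gives \eqref{we}. It remains to show that $\mu$ does not charge $\{t=0\}$. By \eqref{LM}, $\int_\Om e(t)+\mu([0,t)\times\bOm)\to\int_\Om e_0$ as $t\to0$ outside a null set. We have $y(t)\rightharpoonup y_0$ in $W^{2,p}$, and $v(t)\rightharpoonup y_0'$ in $L^2$ by \eqref{wm}. Hence $\liminf\int_\Om e(t)\ge\int_\Om e_0$, and so $\mu(\{0\}\times\bOm)=0$.
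\end{proof}

\subsection{Local balances}

\begin{proposition}[Local energy balances]\label{prop:loc}
Under {\rm(H.2)}, Theorem \ref{thm:main}{\rm(i)} holds. If also $p<2^*$, then \eqref{LM} and \eqref{local} hold for all $\vphi\in C_c^\infty([0,T)\times U)$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:reg}. Let $\Om'\subset\subset\Om$ be smooth in setting (A), and let $\Om'=\Om$ in setting (B). Then $V(\overline G_\tau)$ is bounded in $L^{2+4/d}(I\times\Om')$. We have $|\overline\sigma_\tau|^2\le C(1+|V(\overline G_\tau)|^{4-4/p})$, and the inequality $4-\frac4p<2+\frac4d$ is equivalent to $p<2^*$. By Vitali's theorem, $\overline\sigma_\tau\to\sigma$ in $L^2(I\times\Om')$ and $\overline e_\tau\to e$ in $L^1(Q)$. So all terms in \eqref{dl} converge, and \eqref{LM} follows. Subtracting it from \eqref{wh} gives \eqref{local}.
\end{proof}

The next lemma requires neither (H.2) nor $p<2^*$.

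\begin{lemma}[Concave functions of $w$]\label{lem:super}
The functions $\nabla w$ and $q$ are square integrable on $\{w\le n\}$ for each $n$. There is $\chi\in L^1_+(Q)$ such that, for all $S\in\mathcal S$ and $0\le\vphi\in C_c^\infty([0,T)\times\bOm)$,
\begin{multline}\label{super}
\int_Q\big(-S(w)\pl_t\vphi+S'(w)(q\cdot\nabla\vphi-g\vphi)\big)-\int_\Sigma S'(w)b\vphi-\int_\Om S(w_0)\vphi(0)\\
\ge\int_Q|S''(w)|\big(c|\nabla w|^2-(w\wedge1)^2\chi\big)\vphi.
\end{multline}
Moreover, $w(t)\to w_0$ in $L^1(\Om)$ as $t\to0$ outside a null set.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:temp} and \eqref{gradw}. Let $\chi$ be a weak limit of $C|\nabla\overline F_\tau|^2$ in $L^{p/2}(Q)$. The weights $S'(\overline w_\tau)$ and $|S''(\overline w_\tau)|$ are nonnegative, bounded, and converge a.e. Hence the terms in \eqref{ds} containing $\overline\xi_\tau$ and $|\nabla\overline w_\tau|^2$ are lower semicontinuous, and all other terms converge. This gives \eqref{super}.

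Take $S(w)=\sqrt{1+w}$, and let $t\to0$ outside a null set. By \eqref{wh}, $\|S(w(t))\|_2\to\|S(w_0)\|_2$. By \eqref{super}, $\liminf(S(w(t)),\phi)\ge(S(w_0),\phi)$ for smooth $\phi\ge0$, and by density for $\phi=S(w_0)$. Therefore $S(w(t))\to S(w_0)$ in $L^2(\Om)$.
\end{proof}

\section{Concentration of the defect measure}\label{sec:cap}

In this section we assume (H.2) and $p<2^*$, and we write $V=V(G)$.

\begin{proposition}[Singularity of the defect]\label{prop:cap}
The measure $\mu$ is singular with respect to capacity on $I\times U$.
\end{proposition}

\subsection{The energy below a given scale}
Fix $\Om'\subset\subset\Om$ in setting (A), and let $\Om'=\Om$ in setting (B). With $\alpha(t)=1+\|f(t)\|_2$, the function
\[
\cD=\mathbf 1_{I\times\Om'}\big(|\nabla v|^2+|\nabla V|^2+|P|^2+\alpha^{-1}|f|^2+\alpha|v|^2\big)
\]
lies in $L^1(\R^{1+d})$. For small $\delta>0$ we set
\[
\cD_\delta(t,x)=\fint_{B_\delta(x)}\cD(t,x')\di x',\qquad a_\delta(t,x)=\frac1{\delta^d}\int_{\R^{1+d}}\exp\Big(-\frac{|t-t'|}{\delta^2}-\frac{|x-x'|}\delta\Big)\cD(t',x')\di x'\di t'.
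\]
Both $\cD_\delta$ and $\delta^{-2}a_\delta$ converge in $L^1(\R^{1+d})$ as $\delta\to0$, so they are equi-integrable. The function $a_\delta$ is Lipschitz, and
\begin{equation}\label{a}
\delta^2|\pl_ta_\delta|+\delta|\nabla a_\delta|\le2a_\delta,\qquad\int_{t-\delta^2}^{t+\delta^2}\cD_\delta(t',x)\di t'\le Ca_\delta(t,x).
\end{equation}
For $\vphi\in C_c^\infty(I\times\bOm)$, the function $\psi=\vphi(1-\gamma(a_\delta))$ satisfies $|\psi|^2+|\nabla\psi|^2+|\pl_t\psi|\le C\delta^{-2}a_\delta\mathbf 1_{\{a_\delta\ge1/2\}}$. Since $|\{a_\delta\ge\frac12\}|\le C\delta^2$, equi-integrability gives
\begin{equation}\label{cap1}
\|\vphi(1-\gamma(a_\delta))\|_*\to0\qquad\text{as }\delta\to0.
\end{equation}

Let $\eta=c\eta_0^4$ with $\int\eta=1$, where $\eta_0\in C_c^\infty(B_1;[0,1])$ is even and equals $1$ on $B_{1/2}$. Put $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$, and let $\av{\cdot}$ denote convolution with $\eta_\delta$ in space. For fixed $x$, we write $\int\eta_\delta u$ for $\int\eta_\delta(x-x')u(x')\di x'$. As $|\nabla^i\eta|^2\le C\eta$ for $i\le2$, we have
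\begin{equation}\label{CS}
\int|\nabla^i\eta_\delta||u_1||u_2|\le C\delta^{-i}\Big(\int\eta_\delta|u_1|^2\Big)^{1/2}\Big(\fint_{B_\delta(x)}|u_2|^2\Big)^{1/2},\qquad i=0,1,2.
\end{equation}
We regard $\av\mu(\cdot,x)$ as the nonnegative measure $\zeta\mapsto\int\zeta(t)\eta_\delta(x-x')\di\mu(t,x')$ on $I$.

To treat both settings at once, we write
\begin{equation}\label{B}
\sigma\cdot Lz=\diver(\sigma\circ\nabla z)-B\sigma:\nabla z.
\end{equation}
Here, with summation over repeated indices, $(\sigma\circ\nabla z)_j=\sigma_{ilj}\pl_lz_i$ and $(B\sigma)_{il}=\pl_j\sigma_{ilj}$ in setting (A), while $(\sigma\circ\nabla z)_j=\sigma_i\pl_jz_i$ and $B\sigma=\nabla\sigma$ in setting (B). On $\Om'$ we have $\sigma\in L^2(I;L^2)$, $v\in L^2(I;L^p)$, and, by \eqref{V}, $\nabla\sigma\in L^2(I;L^{p'})$. Thus \eqref{wm} and \eqref{LM} give, in distributions on $I\times\Om'$,
\begin{equation}\label{distr}
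\begin{aligned}
\rho\,\pl_tv&=\diver(P-B\sigma)+f,\\
\pl_te+\mu&=\diver\big(\sigma\circ\nabla v+(P-B\sigma)^Tv\big)-P:\nabla v+f\cdot v.
\end{aligned}
\end{equation}
For points $x$ with $B_{2\delta}(x)\subset\Om'$ we define
\begin{gather*}
k=\av e-\tfrac\rho2|\av v|^2-H(\av G),\qquad\varrho=DH(\av G)-\av\sigma,\\
\Pi=\av P:\av{\nabla v}-\av{P:\nabla v}+\av{f\cdot v}-\av f\cdot\av v+B\varrho:\av{\nabla v}.
\end{gather*}
The function $k\ge0$ is the energy stored below the scale $\delta$. Note that $\av G$ is Lipschitz in $(t,x)$, with $\pl_t\av G=L\av v$.

\begin{lemma}[Balance for the small scales]\label{lem:k}
We have
\begin{equation}\label{k1}
k\le C\delta^2\cD_\delta,\qquad\delta^2|\pl_t\av G|+\delta|\nabla\av G|\le Ck^{1/2}.
\end{equation}
There is a vector field $j$, Lipschitz in $x$ for a.e.\ $t$, such that for a.e.\ $x$
\begin{equation}\label{k2}
\pl_tk+\av\mu=\diver j+\Pi\qquad\text{in distributions on }I.
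\end{equation}
For each $\Lambda\ge1$, a.e.\ on $\{|\av G|\le\Lambda\}$,
\begin{equation}\label{k3}
\delta^{-1}|j|+|\diver j|+|\Pi|+\delta^{-2}|\varrho|^2+|\nabla\varrho|^2\le C_\Lambda(1+k)\cD_\delta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$, and consider on $B_\delta(x)$ the increments
\[
\tilde v=v-\av v(x),\qquad\tilde V=V-V(\av G(x)),\qquad\tilde\sigma=\sigma-DH(\av G(x)).
\]

\emph{Step 1 (Increments).} We have $k=\int\eta_\delta\big(\frac\rho2|\tilde v|^2+H(G|\av G(x))\big)\simeq\int\eta_\delta(|\tilde v|^2+|\tilde V|^2)$. For each $A\in\mathbb G$,
\[
\int\eta_\delta H(G|\av G(x))=\int\eta_\delta H(G|A)-H(\av G(x)|A)\le C\int\eta_\delta|V-V(A)|^2.
\]
Choosing $V(A)=\av V(x)$ and using Poincar\'e's inequality gives the first bound in \eqref{k1}. The second follows from \eqref{CS} and \eqref{V}, since derivatives of $\eta_\delta$ have mean zero. As $|\int\eta_\delta\tilde V|^2\le Ck$ and $p<2^*$, the Sobolev-Poincar\'e inequality yields
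\begin{equation}\label{SP}
\fint_{B_\delta(x)}|\tilde v|^2+\Big(\fint_{B_\delta(x)}|\tilde V|^p\Big)^{2/p}\le C\delta^2\cD_\delta.
\end{equation}
If $|\av G(x)|\le\Lambda$, then $|\tilde\sigma|\le C_\Lambda(1+|\tilde V|^{1-2/p})|\tilde V|$ by \eqref{V}. H\"older's inequality now gives the key estimate
\begin{equation}\label{key}
\int\eta_\delta|\tilde\sigma|^2\le C_\Lambda\Big(1+\int\eta_\delta|\tilde V|^2\Big)^{1-2/p}\Big(\int\eta_\delta|\tilde V|^p\Big)^{2/p}\le C_\Lambda(1+k)\delta^2\cD_\delta.
\end{equation}

\emph{Step 2 (The balance).} We mollify the first equation in \eqref{distr}, multiply it by $\av v$, and use \eqref{B} for $\pl_tH(\av G)=DH(\av G)\cdot L\av v$. This gives
\begin{multline*}
\pl_t\big(\tfrac\rho2|\av v|^2+H(\av G)\big)=\diver\big(DH(\av G)\circ\av{\nabla v}+\av{P-B\sigma}^T\av v\big)\\
-(\av P+B\varrho):\av{\nabla v}+\av f\cdot\av v.
\end{multline*}
Subtracting this from the mollified second equation, we obtain \eqref{k2} with
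\[
j=\int\eta_\delta\big(\tilde\sigma\circ\nabla v+(P-B\sigma)^T\tilde v\big).
\]

\emph{Step 3 (Proof of \eqref{k3}).} We have $\varrho=-\int\eta_\delta\tilde\sigma$ and $|\nabla\av\sigma|\le\int|\nabla\eta_\delta||\tilde\sigma|$, as well as $|\nabla DH(\av G)|\le C_\Lambda|\nabla\av G|$. So \eqref{CS}, \eqref{k1}, and \eqref{key} give
\begin{equation}\label{k4}
\delta^{-2}|\varrho|^2+|\nabla\av\sigma|^2+|\nabla DH(\av G)|^2\le C_\Lambda(1+k)\cD_\delta.
\end{equation}
This settles $\varrho$ and $\nabla\varrho$, and also $\Pi$, whose first four terms are bounded by $C\cD_\delta$. In $j$ we write $B\sigma=B\tilde\sigma$ and integrate by parts in $x'$. For $i=0,1$, the integral defining $j$, with $\nabla^i\eta_\delta$ in place of $\eta_\delta$, is then bounded by
\[
C\int\Big(|\nabla^i\eta_\delta|\big(|\tilde\sigma||\nabla v|+|P||\tilde v|\big)+|\nabla^{i+1}\eta_\delta||\tilde\sigma||\tilde v|\Big)\le C_\Lambda\delta^{1-i}(1+k)\cD_\delta,
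\]
by \eqref{CS}, \eqref{SP}, and \eqref{key}. The remaining terms of $\diver j$ arise when the derivative falls on $DH(\av G(x))$ or $\av v(x)$. They are at most $C(|\nabla DH(\av G)|+|\av P|+|\nabla\av\sigma|)|\av{\nabla v}|$, and \eqref{k4} applies.
\end{proof}

The sign of $\mu$ now yields a bound on $k$ which is pointwise in time.

\begin{lemma}[Bound on the small scales]\label{lem:gron}
For a.e.\ $x$ with $B_{2\delta}(x)\subset\Om'$ the following holds. If $J=(t-\delta^2,t+\delta^2)\subset I$, $a_\delta(t,x)\le1$, and $|\av G(t,x)|\le\Lambda$, then $k(\cdot,x)\le C_\Lambda$ a.e.\ in $(t-\delta^2/2,t+\delta^2)$.
\end{lemma}

\begin{proof}
By \eqref{a} and \eqref{k1}, we have $\int_J\cD_\delta(\cdot,x)\le C$, $\fint_Jk(\cdot,x)\le C$, and $\int_J|\pl_t\av G(\cdot,x)|\le C$. So $|\av G(\cdot,x)|\le\Lambda+C$ on $J$. Since $\av\mu\ge0$, \eqref{k2} and \eqref{k3} give $\pl_tk\le C_\Lambda(1+k)\cD_\delta$ on $J$. By Gronwall's lemma, $1+k(t_2,x)\le C_\Lambda(1+k(t_1,x))$ for a.e.\ $t_1<t_2$ in $J$. Now average over $t_1\in(t-\delta^2,t-\delta^2/2)$.
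\end{proof}

\subsection{Proof of Proposition \ref{prop:cap}}
Since $\mu$ is finite and $\capa$ is subadditive, it suffices to prove singularity on compact sets $K\subset Q$ and, in setting (B), on compact sets $K\subset I\times\pl\Om$.

\emph{Step 1 (No defect on the good set).} Let $K\subset Q$. Choose $\vphi\in C_c^\infty(Q;[0,1])$ with $\vphi=1$ near $K$, and choose $\Om'$ with $\supp\vphi\subset I\times\Om'$. For fixed $\Lambda\ge1$ and small $\delta$, let
\[
\phi_\delta=\vphi\,\gamma(a_\delta)\,\gamma(|\av G|/\Lambda),\qquad\omega_\delta=\delta^2|\pl_t\phi_\delta|+\delta|\nabla\phi_\delta|.
\]
Both functions vanish a.e.\ outside the good set $\supp\vphi\cap\{a_\delta\le1,\ |\av G|\le\Lambda\}$. On this set, $k\le C_\Lambda$ a.e.\ by Lemma \ref{lem:gron}, and $\omega_\delta\le C(\delta+a_\delta+k^{1/2})$ by \eqref{a} and \eqref{k1}. Hence $\omega_\delta$ is uniformly bounded. It also tends to zero in measure, because $a_\delta$ and $k$ are $O(\delta^2)$ in $L^1$. By equi-integrability,
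\begin{equation}\label{om}
\int_Q\omega_\delta\cD_\delta\to0.
\end{equation}
We test \eqref{k2} with $\phi_\delta(\cdot,x)$ and integrate in $x$:
\[
\int\av{\phi_\delta}\di\mu=\int_Q\big(k\,\pl_t\phi_\delta-j\cdot\nabla\phi_\delta\big)+\int_Q\Pi\phi_\delta.
\]
The first integral on the right is at most $C_\Lambda\int_Q\omega_\delta\cD_\delta$, by \eqref{k1} and \eqref{k3}. The sum of the first four terms of $\Pi$ tends to zero in $L^1(\supp\vphi)$. For the last term, \eqref{k3} shows that $\phi_\delta B\varrho$ is bounded in $L^2(Q)$ and that $\phi_\delta\varrho\to0$ in $L^2(Q)$. Moreover,
\[
|\phi_\delta B\varrho-B(\phi_\delta\varrho)|\le C|\nabla\phi_\delta||\varrho|\le C_\Lambda\omega_\delta\cD_\delta^{1/2},
\]
which tends to zero in $L^2(Q)$ by \eqref{om}. Thus $\phi_\delta B\varrho\rightharpoonup0$ in $L^2(Q)$, while $\av{\nabla v}\to\nabla v$ strongly in $L^2(\supp\vphi)$. We conclude that
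\begin{equation}\label{good}
\lim_{\delta\to0}\int\av{\phi_\delta}\di\mu=0\qquad\text{for each }\Lambda\ge1.
\end{equation}

\emph{Step 2 (Capacity of the bad set).} Let $\beta(A)=1-\gamma(|A|)$ for $A\in\mathbb G$, and put $\psi_1=\vphi(1-\gamma(a_\delta))$ and $\psi_2=\vphi\,\beta(\av G/\Lambda)$. As $G\in L^2(I;H^1(\Om'))$, we have $\|\psi_2\|_{L^2(I;H^1)}\le C/\Lambda$. If $\|u\|_{L^\infty(Q)}+\|u\|_{L^2(I;H^1)}\le1$, then $\pl_t\av G=L\av v$ and \eqref{B} give
\[
\int_Qu\,\pl_t\psi_2=\int_Qu\,\pl_t\vphi\,\beta(\av G/\Lambda)-\frac1\Lambda\int_QB\big(u\vphi\,D\beta(\av G/\Lambda)\big):\av{\nabla v}\le\frac C\Lambda.
\]
Hence $\|\psi_2\|_*\le C/\Lambda$, with $C$ independent of $\delta$ and $\Lambda$. For $\psi$ supported in $\supp\vphi$ we have $\|\av\psi\|_*\le C\|\psi\|_*$, as one sees by moving the convolution onto $u$ times a fixed cutoff. By \eqref{cap1}, the compact set $N=K\cap\{2\av{\psi_1+\psi_2}\ge1\}$ therefore satisfies $\limsup_{\delta\to0}\capa(N)\le C/\Lambda$.

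On the other hand, $\vphi-\phi_\delta\le\psi_1+\psi_2$, and $\av\vphi=1$ on $K$. So $\av{\phi_\delta}>\frac12$ on $K\setminus N$, and $\mu(K\setminus N)\to0$ by \eqref{good}. Choosing first $\Lambda$ large and then $\delta$ small proves singularity on $K$.

\emph{Step 3 (The boundary in setting {\rm(B)}).} Let $K\subset I\times\pl\Om$, and extend all functions by zero outside $\Om$. Then $v,V\in L^2(I;H^1(\R^d))$. For $x\in\pl\Om$ we now put $k=\av e\simeq\int\eta_\delta(|v|^2+|V|^2)$. Since $|B_\delta(x)\setminus\Om|\ge c\delta^d$, estimate \eqref{SP} holds with $v,V$ in place of $\tilde v,\tilde V$. Hence $k\le C\delta^2\cD_\delta$, and \eqref{key} holds with $\sigma$ in place of $\tilde\sigma$. We test \eqref{LM} with $\zeta(t)\eta_\delta(x-\cdot)$, $\zeta\in C_c^\infty(I)$, and use \eqref{CS}. This shows that $\pl_tk+\av\mu$ is a function on $I$ with
\begin{equation}\label{kb}
|\pl_tk+\av\mu|\le C(1+k)\cD_\delta.
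\end{equation}
Let $(t,x)\in K$ with $a_\delta(t,x)\le1$. As in Lemma \ref{lem:gron}, $k(\cdot,x)\le C$ on $(t-\delta^2/2,t+\delta^2)$. Write $Q_\delta(t,x)=(t-\delta^2,t+\delta^2)\times B_\delta(x)$. Testing \eqref{kb} with a cutoff in time at scale $\delta^2$, and using $k\le C\delta^2\cD_\delta$, we get
\[
\mu(Q_{\delta/2}(t,x))\le C\int_{Q_\delta(t,x)}\cD.
\]
Let $N=K\cap\{a_\delta\ge1\}$. Choose a maximal $\delta/2$-separated subset of $K\setminus N$ for the metric $\max\{|t-t'|^{1/2},|x-x'|\}$. The corresponding cylinders $Q_{\delta/2}$ cover $K\setminus N$, and the cylinders $Q_\delta$ have bounded overlap. Thus
\[
\mu(K\setminus N)\le C\int_{I\times\{\operatorname{dist}(\cdot,\pl\Om)<\delta\}}\cD\to0.
\]
Finally, $\capa(N)\to0$ by \eqref{cap1}, applied with a function $\vphi\ge0$ which equals $1$ on $K$. \qed

\section{Renormalization: Proofs of the main results}\label{sec:ren}

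We return to the general assumptions of Theorem \ref{thm:ex}. Since the entropy depends on $F$, we allow this dependence in the renormalization. Call $S\in C^1(GL^+(d)\times[0,\infty))$ \emph{admissible} if $S_w=\pl_wS$ is nonnegative, locally Lipschitz, and vanishes for large $w$, locally uniformly in $F$. With $S$ and its derivatives evaluated at $(F,w)$, we define
\[
\lambda_S(\vphi)=\int_Q\big(-S\pl_t\vphi+q\cdot\nabla(S_w\vphi)-(S_wg+\pl_FS:\nabla v)\vphi\big)-\int_\Sigma S_wb\vphi-\int_\Om S(F_0,w_0)\vphi(0)
\]
for $\vphi\in C_c^\infty([0,T)\times\bOm)$. By Lemma \ref{lem:super}, $S(F,w)$ and $S_w(F,w)$ lie in $L^\infty(Q)\cap L^2(I;H^1)$, and all terms are integrable.

\begin{proposition}[Renormalization]\label{prop:ren}
Let $S$ be admissible. Then $\lambda_S$ is a measure on $I\times\bOm$ with $0\le\lambda_S\le C_S\mu$. If $\mu$ is singular with respect to capacity on a Borel set, then $\lambda_S$ vanishes on this set.
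\end{proposition}

\begin{proof}
Since $w(t)\to w_0$ in $L^1(\Om)$, we have $\lambda_S(\vphi)=\lim_{\eps\to0}\lambda_S((1-\gamma(t/\eps))\vphi)$. So it suffices to consider $0\le\vphi\in C_c^\infty(I\times\bOm)$.

\emph{Step 1 (Comparison with $\mu$).} Fix $S_1\in\mathcal S$ which is the identity on $[0,1]$ and constant on $[2,\infty)$, and let $S_n=nS_1(\cdot/n)$. Put
\[
u=S_n(w),\qquad q_n=S_n'(w)q,\qquad g_n=S_n'(w)g-|S_n''(w)|\chi,\qquad b_n=S_n'(w)b.
\]
Then $u\in L^\infty(Q)\cap L^2(I;H^1)$ and $q_n\in L^2(Q)$. By \eqref{super},
\[
\nu_n(\vphi)=\int_Q(-u\,\pl_t\vphi+q_n\cdot\nabla\vphi-g_n\vphi)-\int_\Sigma b_n\vphi\ge0,
\]
and $\nu_n(\vphi)\to\int\vphi\di\mu$ as $n\to\infty$, by \eqref{wh} and dominated convergence.

Let a superscript $h$ denote mollification in time. For $t$ in a compact subset of $I$ and small $h$, the functional
\[
\mathcal L_t(\phi)=\int_\Om\big(\pl_tu^h\phi+q_n^h\cdot\nabla\phi-g_n^h\phi\big)-\int_{\pl\Om}b_n^h\phi
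\]
is nonnegative for smooth $\phi\ge0$. By bounded approximation, the same is true for $0\le\phi\in H^1(\Om)\cap L^\infty(\Om)$. Let $C_S$ be the supremum of $S_w$ over $F(\overline Q)\times[0,\infty)$. Then
\begin{equation}\label{sand}
0\le\int_I\mathcal L_t\big(S_w(F,u^h)\vphi\big)\di t\le C_S\int_I\mathcal L_t(\vphi)\di t.
\end{equation}
In the middle term we use $S_w(F,u^h)\pl_tu^h=\pl_t(S(F,u^h))-\pl_FS(F,u^h):\nabla v$ and integrate by parts in time. As $h\to0$, $S_w(F,u^h)$ converges to $S_w(F,u)$ weakly in $L^2(H^1)$, and boundedly a.e.\ in $Q$ and on $\Sigma$. At the same time, $q_n^h$ converges strongly in $L^2$, and $g_n^h,b_n^h$ converge strongly in $L^1$. So we can pass to the limit in \eqref{sand}.

Take $n$ so large that $S_w(F,\cdot)=0$ on $[n,\infty)$. Then $S$ and its first derivatives take the same values at $(F,u)$ and at $(F,w)$. Also $(q_n,g_n,b_n)=(q,g,b)$ on $\{w<n\}$. The limit of \eqref{sand} is therefore $0\le\lambda_S(\vphi)\le C_S\nu_n(\vphi)$. Letting $n\to\infty$ proves the first claim. By approximation, the formula for $\lambda_S$ extends to Lipschitz functions with compact support in $I\times\bOm$.

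\emph{Step 2 (Sets of small capacity).} Suppose that $\mu$ is singular with respect to capacity on a Borel set $A$. Choose compact sets $N_i$ and functions $\psi_i\ge\mathbf 1_{N_i}$ with $\|\psi_i\|_*+\mu(A\setminus N_i)\to0$. The functions $\tilde\psi_i=1-\gamma(\psi_i)$ satisfy $\mathbf 1_{N_i}\le\tilde\psi_i\le1$. Moreover $\|\tilde\psi_i\|_*\to0$, because multiplication by $\gamma'(\psi_i)$ is uniformly bounded on $L^\infty(Q)\cap L^2(I;H^1)$. In $\lambda_S(\tilde\psi_i)$, the terms containing derivatives of $\tilde\psi_i$ are at most $C\|\tilde\psi_i\|_*$. The other terms are integrals of $\tilde\psi_i$ against fixed functions in $L^1(Q)$ or $L^1(\Sigma)$. They tend to zero, since $\tilde\psi_i\to0$ boundedly and in measure on $Q$ and on $\Sigma$. Hence $\lambda_S(A)\le\lambda_S(\tilde\psi_i)+C_S\mu(A\setminus N_i)\to0$.
\end{proof}

\begin{lemma}[Entropy]\label{lem:ent}
Let $\log\theta_0\in L^1(\Om)$. Then $\theta>0$ a.e.\ in $Q$ and on $\Sigma$, and all integrands in \eqref{entropy} are integrable. There are admissible functions $S^{(n)}$ such that, for every $\vphi\in C_c^\infty([0,T)\times\bOm)$, the left side minus the right side of \eqref{entropy} equals $\lim_{n\to\infty}\lambda_{S^{(n)}}(\vphi)$.
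\end{lemma}

\begin{proof}
We use \eqref{super} with $S(w)=\log(\eps+w)$, $\eps\in(0,1)$, and with $\vphi$ independent of $x$. By \eqref{cpl}, $g\ge\frac12\xi-Cw$ and $b\ge\kappa\theta_\flat-Cw$. Thus, for a.e.\ $t$,
\[
-\int_\Om\log(\eps+w(t))+\int_0^t\!\!\int_\Om\Big(\frac{\xi}{2(\eps+w)}+\frac{c|\nabla w|^2}{(\eps+w)^2}\Big)+\int_0^t\!\!\int_{\pl\Om}\frac{\kappa\theta_\flat}{\eps+w}\le C-\int_\Om\log w_0.
\]
As $\log(\eps+w)\le w$, the functions $\log(\eps+w)$ are bounded in $L^\infty(I;L^1)\cap L^2(I;H^1)$. Letting $\eps\to0$, we see that $w>0$ a.e.\ in $Q$ and on $\Sigma$, that $\log w\in L^2(I;H^1)$, and that $\xi/\theta\in L^1(Q)$ and $b/\theta\in L^1(\Sigma)$. By \eqref{gradw}, also $\nabla\theta/\theta\in L^2(Q)$.

For $w>0$, let $\hat s(F,w)$ be the entropy $-\pl_\theta\Wc$ expressed in the variables $F$ and $w=\Win(F,\theta)$. It is $C^1$, and the chain rule gives the Gibbs relations
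\[
\pl_w\hat s=\frac1\theta,\qquad\pl_F\hat s=-\frac{\pl_F\Wc}\theta.
\]
With \eqref{cpl} it follows that $|s|\le C(1+|\log w|)$ and $|\nabla s|\le C(|\nabla\log w|+|\nabla F|)\in L^2(Q)$. It also follows that $|\hat s|\to\infty$ as $w\to0$ or $w\to\infty$, locally uniformly in $F$. Let $\beta_n(a)=\int_0^a\gamma(|a'|/n)\di a'$. Then $S^{(n)}=\beta_n(\hat s)$, extended by continuity to $w=0$, is admissible, and
\[
\lambda_{S^{(n)}}(\vphi)=\int_Q\Big(-\beta_n(s)\pl_t\vphi+q\cdot\nabla\frac{\beta_n'(s)\vphi}\theta-\beta_n'(s)\frac\xi\theta\vphi\Big)-\int_\Sigma\beta_n'(s)\frac b\theta\vphi-\int_\Om\beta_n(s_0)\vphi(0).
\]
We have $|\beta_n(s)|\le|s|$, $0\le\beta_n'\le1$, $\beta_n'\to1$, and $|\beta_n''|\le C/n$. Dominated convergence gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Existence and the regularity of $\theta$ follow from Proposition \ref{prop:lim} and \eqref{conv}. The entropy inequality follows from Lemma \ref{lem:ent}, since $\lambda_{S^{(n)}}\ge0$ by Proposition \ref{prop:ren}.
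\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) are Proposition \ref{prop:loc}, and (iii) is Proposition \ref{prop:cap}. By (iii) and Proposition \ref{prop:ren}, $\lambda_S$ vanishes on $I\times U$ for each admissible $S$. Every $S$ as in (iv) is the difference of two admissible functions, obtained by integrating the positive and the negative part of $S'$. This proves (iv). Part (v) follows from Lemma \ref{lem:ent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use \eqref{ren} with $S(0)=0$ and $S'(w)=\min\{1,(2-w/n)^+\}$. The term containing $S''$ equals $-\frac1n\int_{\{n<w<2n\}}q\cdot\nabla w\,\vphi$. As $n\to\infty$, the other terms converge to those on the left side of \eqref{wh}, which gives the formula. For the last claim, note that $\frac1n|q\cdot\nabla w|\le C(|\nabla\sqrt{1+\theta}|^2+|\nabla F|^2)$ on $\{n<w<2n\}$, by \eqref{gradw}.
\end{proof}

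\end{document}
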